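\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CRP}{\mathrm{CRP}}
\bibpunct{(}{)}{;}{a}{}{,}

\begin{document}
\title{A Dimension Barrier for Coherent\\ Spatial Product Partition Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prior on partitions of locations defines a spatial process only if it is
coherent, meaning that the law for a set of sites does not change when other
sites are added. Product partition models achieve this on the line. We prove
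that in two or more dimensions no coherent product partition model has
co-clustering probabilities that are uniformly positive at some short
distance and vanish uniformly at long distances. Nor can these probabilities
tend to one as sites approach each other. The cohesions may depend
arbitrarily on all the sampled locations, provided singletons are allowed.
We also identify what remains. On a lattice, the stationary coherent models
with vanishing correlation are exactly the independent change point models
along one direction. If nearby sites can always form a cluster, a coherent
model is a Chinese restaurant process apart from at most three clusters, and
an isotropic one ignores location entirely.
\end{abstract}

\section{Introduction}

Random partitions are a common way to give a spatial model local structure.
Among them, product partition models (PPMs, \citealt{H90}) are especially
convenient. One specifies a cohesion for each possible cluster, multiplies
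the cohesions, and obtains a posterior of the same form. \citet{PQ16} made
the cohesions depend on location, so that nearby sites tend to share a
cluster and remote sites do not. In their basic model, the correlation
between two responses is a constant multiple of the probability that the two
sites share a cluster.

Spatial prediction calls for one more property. A Gaussian process gives the
observed sites the same law regardless of where one intends to predict, but a
spatial PPM need not. Take the hard boundary cohesion of \citet{PQ16}, with
unit mass parameter, and two sites within range of each other. They share a
cluster with probability $1/2$. If we add an unobserved site within range of
only one of them, that probability becomes $1/3$. Thus the prior for the data
depends on the prediction grid. We call a model \emph{coherent} if no such
dependence occurs. On the line, the change point model of \citet{Y84} and
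\citet{BH92} is a coherent PPM with exponential correlation. It is natural to
ask which cohesion does the same in the plane.

We show that none does. The result covers every cohesion that allows
singletons, including cohesions that are recomputed for each set of sampled
sites or that vanish on clusters of unwanted shapes. It needs no
stationarity or smoothness. We then classify the coherent models under
natural conditions, and find essentially the two that were already known:
the change point model and the Dirichlet process partition.

Earlier characterizations assume exchangeability or a particular formula for
the cohesion. \citet{QI03} connected exchangeable PPMs with the Dirichlet
process, and \citet{GP06} classified the coherent exchangeable partitions of
Gibbs type. Outside the exchangeable case, the closest work we know is that
of \citet{BF11}. They showed that their sequential distance dependent Chinese
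restaurant process is coherent only when it reduces to independent ordinary
ones. Their model is one family of PPMs. Our conclusions are similar in
spirit to those of \citet{SR13} for exponential random graphs. However, their
theorem concerns exponential families with a parameter shared across sample
sizes, and we assume no such link.

The difficulty itself is well recognized. \citet{MQR11} and \citet{PD10}
obtain a different form of coherence by averaging over the covariate of the
added unit. \citet{PQ16} note that their first two cohesions are not
coherent, and use this averaging for their third. \citet{DDT17} accept a lack
of coherence in return for an explicit distance dependent law.
\citet{HS25} partition the whole domain in order to predict at new sites.
Our results explain why some such compromise is needed.

The article proceeds as follows. Section 2 defines the models and recalls the
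two classical examples. Section 3 states the results, Section 4 gives
examples that show their limits, and Section 5 concludes. All proofs are in
the Appendix.

\section{Preliminaries}

\subsection{Product Partition Models and Coherence}

Let $\X$ be a set of sites. A \emph{design} is a nonempty finite subset of
$\X$.

\begin{defn}\label{def:ppm}
A \emph{PPM on $\X$} assigns to each design $A$ a law on its partitions,
\begin{equation}\label{ppm}
P_A(\rho)\propto\prod_{S\in\rho}C_A(S),\qquad C_A(S)\ge0,\quad C_A(\{x\})>0 .
\end{equation}
It is \emph{coherent} if, whenever $A\subset B$, the restriction to $A$ of a
draw from $P_B$ has law $P_A$.
\end{defn}

No relation between $C_A$ and $C_B$ is assumed. Hence \eqref{ppm} includes
all the cohesions of \citet{PQ16}, with or without standardized coordinates.
It also includes covariate dependent PPMs, Markov random field tilts of the
Dirichlet process \citep{OB08}, and cohesions built from a neighborhood graph
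of the design.

Let $0_A$ be the partition into singletons, and define the \emph{weights}
$w_A(S)=C_A(S)/\prod_{x\in S}C_A(\{x\})$. Then
\begin{equation}\label{weights}
P_A(\rho)=P_A(0_A)\prod_{S\in\rho}w_A(S).
\end{equation}
So $P_A$ determines the weights, and $w_A(S)>0$ exactly when $S$ is a cluster
with positive probability. Also, given that $A'\subset A$ is a union of
clusters, the partition of $A'$ has product form with the weights $w_A$.

In a coherent model, the probability of an event involving finitely many
sites does not depend on the design. We write $x\sim y$ if $x$ and $y$ share
a cluster, and put
\[
p(x,y)=Pr(x\sim y).
\]
We abbreviate $U\cup\{x\}$, $U\setminus\{x\}$ and $w(\{x,y\})$ to $U+x$,
$U-x$ and $w(xy)$, and similarly for triples.

\subsection{Two Coherent Models}

The \emph{Chinese restaurant process} $\CRP_M$, $M>0$, is the partition
induced by a Dirichlet process. It has cohesion $M\,\Gamma(|S|)$, weights
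$M^{1-|S|}\Gamma(|S|)$, and $p(x,y)=1/(1+M)$ for all $x\ne y$.

The \emph{change point model} on $\Z$ joins each pair of consecutive integers
independently with probability $q\in[0,1)$. Its clusters are the resulting
intervals. On $\R$ the line is cut at the points of a Poisson process of rate
$\lambda>0$, which gives $p(x,y)=e^{-\lambda|x-y|}$. In both cases the gaps
between consecutive sites of a design are cut independently. Thus
\eqref{weights} holds: a run of consecutive sites has weight equal to the
product of the odds that its gaps are uncut, and other sets have weight zero.
Note that these weights depend on the design.

\section{Theoretical Development}

We first describe what coherence implies about the weights, and then draw the
spatial consequences.

\subsection{Marginalizing a Site}

For $x\in B$ and nonempty $U\subset B-x$, let
\begin{equation}\label{beta}
\beta_B(x,U)=w_B(U+x)-w_B(U)\sum_{i\in U}w_B(ix).
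\end{equation}

\begin{defn}
Site $x$ is \emph{additive} on $U$ in $B$ if $\beta_B(x,U)=0$. Otherwise
$U+x$ is a \emph{defect} of $B$ with \emph{center} $x$.
\end{defn}

Additivity says that the odds of $x$ joining a cluster are the sum of its
odds of joining each member alone, as in a P\'olya urn. A defect has at least
three sites and may have several centers. The Chinese restaurant process has
no defects. In the change point model on $\R$, three consecutive sites form a
defect centered at the middle one.

\begin{prop}\label{one}
In a coherent PPM let $x\in B$ and $t=1+\sum_{i\in B-x}w_B(ix)$. For disjoint
nonempty sets $U,V\subset B-x$,
\begin{align}
w_{B-x}(U)&=w_B(U)+\beta_B(x,U)/t,\label{marg}\\
\beta_B(x,U)\,\beta_B(x,V)&=0.\label{zero}
\end{align}
\end{prop}

Identity \eqref{zero} concerns a single site, but it can be carried from site
to site. For finite $F\subset\X$, let $G_F$ be the graph on $\X\setminus F$
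in which distinct sites $x,y$ are adjacent if
\[
Pr(x\sim y,\ x\not\sim f\text{ for all }f\in F)>0 .
\]

\begin{prop}\label{sep}
In a coherent PPM, suppose that a design $A$ has two disjoint defects with
centers $x$ and $y$. Then $x$ and $y$ lie in different components of
$G_{A\setminus\{x,y\}}$.
\end{prop}

\begin{rem}
This is where dimension enters. Dependence on location creates disjoint
defects, and their centers must be separated by finitely many sites. Finitely
many points can separate a line, but they cannot separate a plane.
\end{rem}

\subsection{Correlations That Vanish at Long Range}

The following is our main result. It applies to both point referenced and
lattice data.

\begin{thm}\label{main}
Let $\X$ be $\R^d$ or $\Z^d$ with $d\ge2$. Let $r>0$, with $r=1$ in the
lattice case. No coherent PPM on $\X$ satisfies both
\begin{equation}\label{local}
\inf_{\|x-y\|=r}p(x,y)>0
\qquad\text{and}\qquad
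\lim_{\ell\to\infty}\ \sup_{\|x-y\|\ge\ell}p(x,y)=0 .
\end{equation}
\end{thm}

For stationary (translation invariant) models we can list all the
possibilities.

\begin{thm}\label{stat}
Consider a stationary coherent PPM with $p(0,h)\to0$ as $\|h\|\to\infty$.
\begin{enumerate}
\item[(a)] If $\X=\Z^d$, there are $h\in\Z^d\setminus\{0\}$ and $q\in[0,1)$
such that the clusters are obtained by joining each $x$ to $x+h$
independently with probability $q$.
\item[(b)] If $\X=\R^d$, and $p(0,\cdot)$ is continuous and not identically
zero on $\R^d\setminus\{0\}$, then $d=1$ and the model is the Poisson change
point model.
\end{enumerate}
\end{thm}

A common extension of \eqref{ppm} includes a factor that depends on the
number of clusters,
\begin{equation}\label{gibbs}
P_A(\rho)=V_A(|\rho|)\prod_{S\in\rho}C_A(S),\qquad P_A(0_A)>0 .
\end{equation}
This form covers Pitman--Yor weights, and it also arises when the mass
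parameter of a PPM is given a prior. Call a stationary model \emph{mixing} if
\[
P_{A\cup(R+g)}\big(\rho\cup(\gamma+g)\big)\to P_A(\rho)P_R(\gamma)
\quad\text{as }\|g\|\to\infty
\]
for all partitions $\rho,\gamma$ of all designs $A,R$. Here $+g$ denotes
translation.

\begin{cor}\label{gib}
A stationary, mixing, coherent model of the form \eqref{gibbs} on $\Z^d$ or
$\R^d$ is a PPM. Hence Theorem \ref{stat} applies to it.
\end{cor}

\subsection{Models That No Finite Set Separates}

We now drop all assumptions about long range behavior. In the next theorem
$\X$ can be any covariate space.

\begin{thm}\label{three}
Consider a coherent PPM for which $G_F$ is connected for every finite $F$.
Every design $B$ has a subset $F_B$ of at most three sites with the following
property. The set $B\setminus F_B$ splits into classes $K_j$, with constants
$M_j>0$, such that for nonempty $S\subset B\setminus F_B$
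\begin{equation}\label{classes}
w_B(S)=\begin{cases}M_j^{1-|S|}\Gamma(|S|)&\text{if }S\subset K_j,\\
0&\text{if $S$ meets two classes.}\end{cases}
\end{equation}
\end{thm}

Call a PPM \emph{pair positive} in either of two cases:
\begin{itemize}
\item $\X$ is any infinite set, and all pair weights $w_A(xy)$ are positive;
\item $\X\subset\R^d$ is open and connected, and for some $a>0$ we have
$w_A(xy)>0$ in every design whenever $\|x-y\|\le a$.
\end{itemize}
The four main cohesions of \citet{PQ16} are pair positive.

\begin{cor}\label{crp}
For a coherent pair positive PPM there is a constant $M>0$ such that the
following hold.
\begin{enumerate}
\item[(a)] The partition of any design $A$ can be generated by drawing at
most three clusters and then partitioning the remaining sites by $\CRP_M$. In
particular, however widely the sites are spread,
\begin{equation}\label{floor}
\frac1{|A|^2}\sum_{x,y\in A}p(x,y)\ge\frac1{4+M}.
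\end{equation}
\item[(b)] Let $\X=\R^d$ with $d\ge2$, and let the model be invariant under
rigid motions. Then for some $q\in[0,1)$ the partition is a single cluster
with probability $q$ and is drawn from $\CRP_M$ otherwise.
\end{enumerate}
\end{cor}

\begin{rem}
Every mixture in (b) is a coherent PPM, because the extra mass only changes
$C_A(A)$. Thus the list in (b) is exact, as are those in Theorem \ref{stat}.
\end{rem}

\subsection{Correlations Without a Nugget}

If clusters are to be regions of a map, two very close sites should nearly
always share one. This is impossible even on a bounded domain.

\begin{thm}\label{cont}
Let $\X$ be a nonempty open subset of $\R^d$, $d\ge2$. No coherent PPM on
$\X$ has $\lim_{y\to x}p(x,y)=1$ for every $x$.
\end{thm}

\section{Examples}

\subsection{Change Points Along an Ordering}

Let $\phi:\X\to\R$ be injective. Put $x\sim y$ if a unit rate Poisson process
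has no point between $\phi(x)$ and $\phi(y)$. This is a coherent PPM with
$p(x,y)=e^{-|\phi(x)-\phi(y)|}$. Taking $\phi(x)=x$ shows that Theorems
\ref{main} and \ref{cont} fail for $d=1$.

Two further choices on $\Z^2$ show that both conditions in \eqref{local} must
be uniform. If $\phi(x)$ is the position of $x$ along a square spiral, then
$0<p(x,y)\le e^{-\|x-y\|}$. Decay is uniform here, but positivity is not. If
instead $\phi(x)$ is within $1$ of $\|x\|$, then $p\ge e^{-3}$ for neighbors,
and $p(x,y)\to0$ as $\|y\|\to\infty$ for each fixed $x$. Now positivity is
uniform, but decay is not.

\subsection{One Exceptional Cluster}

Draw an open disc with a fixed center and a random radius, which is zero with
positive probability. Let the sites inside form one cluster, and partition
the others by $\CRP_M$. This model is coherent by construction.

In a design of $n$ sites, the nonempty sets that the disc can capture are
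nested, say $B_1\subset B_2\subset\cdots$. Let $q_j$ be the probability of
capturing $B_j$, and $q_0$ that of capturing nothing. Writing $(M)_n$ for the
rising factorial,
\[
P_A(\rho)=\prod_{S\in\rho}M\Gamma(|S|)\,
\Big\{\frac{q_0}{(M)_n}+\sum_j
\frac{q_j\,\mathbb I[B_j\in\rho]}{M\Gamma(|B_j|)\,(M)_{n-|B_j|}}\Big\}.
\]
At most one $B_j$ belongs to $\rho$, so its term can be absorbed into
$C_A(B_j)$. The model is therefore a pair positive PPM. Hence exceptional
clusters cannot be omitted from Corollary \ref{crp}(a). We do not claim that
three is the smallest possible number.

\section{Conclusions}

On the line a partition prior can have product form, be coherent, and have
local dependence. In the plane it can have any two of these properties, but
not all three. The Chinese restaurant process gives up local dependence,
spatial PPMs give up coherence, and the Poisson--Voronoi tessellation gives
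up product form.

A spatial PPM remains a valid prior for a fixed set of sites, such as a
complete list of areal units. When the sites are sampled from a domain, no
choice of cohesion turns it into a process with local dependence. One then
needs structure beyond \eqref{ppm}, such as a latent tessellation or spatial
stick-breaking weights \citep{RF07}.

Our results concern exact coherence and models that allow singletons. They do
not cover general mixtures of PPMs, and they do not say how small the
incoherence of a spatial PPM can be made.

\appendix
\section{Proofs}

We use the following consequence of coherence without comment: if
$w_B(xy)>0$, then $w_A(xy)>0$ whenever $x,y\in A\subset B$.

We also need a fact about triples. If $\{u,v,x\}$ is not a defect and its
pair weights are $a,b,c$, then additivity of the three sites gives
$w(uvx)=a(b+c)=b(a+c)=c(a+b)$. Therefore
\begin{equation}\label{triple}
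ab=bc=ca=\tfrac12\,w(uvx).
\end{equation}
In particular, if two of $a,b,c$ are positive, or if $w(uvx)>0$, then
$a=b=c>0$.

\subsection{Proof of Proposition \ref{one}}

Write $w=w_B$ and $\beta(S)=\beta_B(x,S)$. A partition $\rho$ of $B-x$ is
extended to $B$ by leaving $x$ alone or by adding it to one cluster. By
coherence and \eqref{beta},
\begin{align*}
\frac{P_{B-x}(\rho)}{P_B(0_B)}
&=\prod_{S\in\rho}w(S)+\sum_{S\in\rho}w(S+x)\prod_{T\in\rho,\,T\ne S}w(T)\\
&=t\prod_{S\in\rho}w(S)+\sum_{S\in\rho}\beta(S)\prod_{T\in\rho,\,T\ne S}w(T).
\end{align*}
Since $\beta$ vanishes on singletons, $P_{B-x}(0_{B-x})=tP_B(0_B)$. Taking
$\rho$ to consist of $U$ and singletons gives \eqref{marg}. Taking it to
consist of $U$, $V$ and singletons gives
\[
w_{B-x}(U)\,w_{B-x}(V)=w(U)w(V)+\{\beta(U)w(V)+\beta(V)w(U)\}/t .
\]
Substituting \eqref{marg} on the left leaves $\beta(U)\beta(V)/t^2=0$. \qed

\subsection{Proof of Proposition \ref{sep}}

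The next lemma shows that deleting the center of a defect passes the defect
to a neighbor.

\begin{lem}\label{move}
Let $U+y$ be a defect of $B$ with center $y$. Let $z\in B\setminus(U+y)$ be
additive on every nonempty subset of $U+y$, and suppose $w_B(yz)>0$. Then
$U+z$ is a defect of $B-y$ with center $z$.
\end{lem}

\begin{proof}
Using the weights of $B$, set $W=w(U)$, $u=w(yz)$, $a_i=w(iz)$ and
$e_i=w(iy)$. Let $a$ and $e$ be the sums of $a_i$ and $e_i$ over $i\in U$,
and let $\beta=\beta_B(y,U)\ne0$. Then $w(U+y)=We+\beta$, and additivity of
$z$ gives
\[
w(U+z)=Wa,\qquad w(U+y+z)=(We+\beta)(a+u),\qquad w(iyz)=e_i(a_i+u).
\]
It follows that
\[
\beta_B(y,U+z)=\beta(a+u)+Wu(e-a),\qquad \beta_B(y,\{i,z\})=u(e_i-a_i).
\]
Now delete $y$ using \eqref{marg}, in which $t\ge1+e$. We obtain
\begin{align*}
\beta_{B-y}(z,U)
&=Wa+\frac{\beta(a+u)+Wu(e-a)}t
-\Big(W+\frac\beta t\Big)\Big(a+\frac{u(e-a)}t\Big)\\
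&=\frac{\beta u\,(t-e+a)}{t^2}\ne0 .\qedhere
\end{align*}
\end{proof}

Let $F=A\setminus\{x,y\}$, and let $D'$ be the given defect centered at $y$.
Suppose that $x=z_0,z_1,\dots,z_k=y$ is a shortest path in $G_F$. Almost
surely, a cluster that contains $z_j,z_{j+1}$ and avoids $F$ contains no
other $z_i$, since otherwise the path could be shortened. Hence
$w_B(z_jz_{j+1})>0$ for every $B\subset A\cup\{z_1,\dots,z_{k-1}\}$ that
contains these two sites.

We claim that for each $j<k$ there is a design
$A_j\subset A\cup\{z_1,\dots,z_j\}$ in which $D'$ is a defect centered at
$y$, and $z_j$ is the center of a defect $D$ disjoint from $D'$. For $j=0$
take $A$. Given $A_j$ with $j+1<k$, put $z=z_{j+1}$ and $B=A_j+z$. There are
two cases.

\emph{Case 1: in $B$, $z$ is not additive on some subset of $D$.} Then $z$ is
the center of a defect inside $D+z$. By \eqref{zero}, $z$ is additive on all
subsets of $D'$. By \eqref{marg}, these subsets have the same weights in $B$
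as in $A_j$. Take $A_{j+1}=B$.

\emph{Case 2: in $B$, $z$ is additive on all subsets of $D$.} By
\eqref{marg}, $D$ is a defect of $B$ centered at $z_j$. Take $A_{j+1}=B-z_j$.
By Lemma \ref{move}, $D-z_j+z$ is a defect of $A_{j+1}$ centered at $z$. It
remains to check that $D'$ is still a defect. By \eqref{zero} and
\eqref{marg} applied to $z_j$, subsets of $D'+z$ have the same weights in $B$
and $A_{j+1}$. By \eqref{zero}, $z$ is additive on subsets of $D'$ in
$A_{j+1}$, and hence also in $B$. So subsets of $D'$ have the same weights in
$A_j$, $B$ and $A_{j+1}$. This proves the claim.

In $A_{k-1}$, identity \eqref{zero} shows that $y$ is additive on all subsets
of $D$, and that $z_{k-1}$ is additive on all subsets of $D'$. Delete
$z_{k-1}$. By Lemma \ref{move}, $y$ is now not additive on $D-z_{k-1}$. By
\eqref{marg}, it is still not additive on $D'-y$. These two sets are
disjoint, which contradicts \eqref{zero}. \qed

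\subsection{Proof of Theorem \ref{main}}

We first construct defects whose sites are far apart.

\begin{lem}\label{diam}
In a coherent PPM, $G_F$ has no induced path with four edges. Hence every
connected induced subgraph of $G_F$ has diameter at most three.
\end{lem}

\begin{proof}
Let $z_0,\dots,z_4$ be such a path, and work in the design
$F\cup\{z_0,\dots,z_4\}$. A possible cluster that avoids $F$ is a clique of
$G_F$. Therefore consecutive pairs on the path have positive weight, while
its other pairs and its triples have weight zero. So
$\beta(z_2,\{z_0,z_1\})=-w(z_0z_1)w(z_1z_2)\ne0$, and likewise
$\beta(z_2,\{z_3,z_4\})\ne0$. This contradicts \eqref{zero}. The last
statement holds because shortest paths are induced.
\end{proof}

\begin{lem}\label{far}
Consider a coherent PPM on $\X\subset\R^d$ such that $p(x,y)\to0$ as
$\|y\|\to\infty$ for each $x$. Suppose that $\X$ contains a progression
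$s_k=kh$, $k\ge1$, with $h\ne0$ and $\inf_kp(s_k,s_{k+1})>0$. Then for every
$L$ there is a design of six sites, at mutual distances at least $L$, that is
the union of two disjoint defects.
\end{lem}

\begin{proof}
Fix a finite $F$. We first show that for all large $k_0$, the set
$T=\{s_k:k\ge k_0\}$ contains a triple $D$, with mutual distances at least
$L$, that is a defect of $F\cup D$.

For large $k$ we have $p(s_k,s_{k+1})>\sum_{f\in F}p(s_k,f)$. So for large
$k_0$, the set $T$ induces an infinite connected subgraph of $G_F$. Its
diameter is at most three, so some $u\in T$ has infinitely many neighbors in
$T$. Fix a neighbor $v$ with $\|u-v\|\ge L$, and let another neighbor $x$
tend to infinity. The probability that $x$ joins any site of $F\cup\{u,v\}$
tends to zero. Hence, in the design $F\cup\{u,v,x\}$,
\[
w(uv)\to w_{F\cup\{u,v\}}(uv)>0,\qquad w(ux)\to0 .
\]
Since $u$ and $x$ are adjacent, $w(ux)>0$ or $w(uvx)>0$. If $\{u,v,x\}$ were
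not a defect, \eqref{triple} would give $w(ux)=w(uv)$. So it is a defect when
$x$ is far enough away.

Apply this with $F=\emptyset$ to obtain $D_1$, and then with $F=D_1$ to
obtain $D_2$. Let $E$ be the event that no cluster meets both $D_1$ and
$D_2$. Given $E$, the partition of $D_1$ has product form with weights
$w_{D_1\cup D_2}$. As $k_0\to\infty$ in the choice of $D_2$, we have
$Pr(E)\to1$, so these weights converge to $w_{D_1}$ on subsets of $D_1$. Thus
for large $k_0$, $D_1$ is also a defect of $D_1\cup D_2$, and all six sites
are at least $L$ apart.
\end{proof}

To prove the theorem, restrict the model to a planar square lattice of
spacing $r$, which we identify with $\Z^2$. Suppose \eqref{local} holds, and
let $\eta$ be the infimum there. Choose an integer $R\ge1$ such that
$p(u,f)\le\eta/5$ whenever $\|u-f\|_\infty>R$. Take the design in Lemma
\ref{far} with $L=20R$. Let $x,y$ be centers of its two defects, and let $F$
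consist of the other four sites.

Remove from $\Z^2$ the four squares $\{u:\|u-f\|_\infty\le R\}$, $f\in F$.
They are well separated, so the remainder is connected in the nearest
neighbor graph. It contains $x$ and $y$. Any two neighbors $u,v$ in it
satisfy
\[
Pr(u\sim v,\ u\not\sim f\text{ for all }f\in F)\ge\eta-4\eta/5>0 .
\]
So $x$ and $y$ are connected in $G_F$, which contradicts Proposition
\ref{sep}. \qed

\subsection{Proof of Theorem \ref{stat}}

(a) Let $H=\{h\ne0:p(0,h)>0\}$. If $H$ is empty, take $q=0$. The set $H$
cannot contain two linearly independent vectors, by Theorem \ref{main}
applied to the lattice they generate. So we may assume that $H$ generates a
group $\Z h$ with $h\ne0$. Every cluster lies in one coset of this group, and
by \eqref{weights} the cosets are partitioned independently. It therefore
suffices to treat $\X=\Z$ with $H$ generating $\Z$.

\emph{Step 1: a site separates the two ends of the line.} Fix a walk from $0$
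to $1$ with steps in $H$. By translating it and using the decay of $p$, we
find $R$ with the following property: if $|F|\le4$ and $j$ is at distance at
least $R$ from $F$, then $j$ is connected to $j\pm1$ in $G_F$. In particular,
all $j\ge R$ lie in one component $K_+$ of $G_{\{0\}}$, and all $j\le-R$ lie
in one component $K_-$.

Suppose $K_+=K_-$, and fix a path from $-R$ to $R$ in $G_{\{0\}}$. Let $F$
consist of four sites. If they are far enough apart, the translate of this
path by each $f\in F$ is a path in $G_F$, again by the decay of $p$. Then all
sites at distance at least $R$ from $F$ are connected in $G_F$. This
contradicts Lemma \ref{far} and Proposition \ref{sep}. Hence $K_+\ne K_-$.

\emph{Step 2: clusters are intervals.} Suppose that $v<0$ and $v\notin K_-$.
We show by induction that $kv\notin K_-$ for all $k\ge1$, which is false for
large $k$.

Suppose $(k+1)v\in K_-$. Take a path in $G_{\{0\}}$ from $(k+1)v$ to a site
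below $kv-R$. Translating the statement $v\notin K_-$ by $kv$ shows that this
is not a path in $G_{\{kv\}}$. So either it visits $kv$, or it has an edge
$\{a,b\}$ for which $a\sim b$ implies $a\sim kv$ almost surely. In the second
case $a$ is adjacent to $kv$ in $G_{\{0\}}$. In both cases $kv\in K_-$, which
completes the induction.

Thus all negative sites lie in $K_-$, and similarly all positive sites lie in
$K_+$. So for $u<0<v$, the event $u\sim v$ implies $u\sim0$ almost surely. By
stationarity, clusters are intervals.

\emph{Step 3: the cuts are independent.} Let the design $B$ be an interval,
so that only intervals have positive weight. A site appended at either end of
$B$ is additive on every set that omits that end, because both terms in
\eqref{beta} vanish. By \eqref{marg} and stationarity, an interval of $k$
sites that contains neither end of $B$ has a weight $\omega_k$ depending only
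on $k$.

Let $c$ be in the middle of a long $B$, and let $U$ and $V$ be the $k$ sites
immediately to its left and right. Then
\[
\beta_B(c,U)=\beta_B(c,V)=\omega_{k+1}-\omega_k\omega_2 ,
\]
so \eqref{zero} gives $\omega_k=\omega_2^{k-1}$. Hence, given the clusters of
the two ends of $B$, consecutive sites between those clusters are joined
independently with probability $q=\omega_2/(1+\omega_2)$. For $B=[-n,n]$, the
end clusters meet a fixed window $[-m,m]$ with probability at most
$2p(0,n-m)$, which tends to zero. This proves (a).

\medskip
(b) The function $p(0,\cdot)$ is positive on a nonempty open set. If $d\ge2$,
that set contains two independent vectors, which was excluded above. So
$d=1$. For every small $\delta>0$ the set contains two consecutive multiples
of $\delta$. By (a), the model on $\delta\Z$ is then a change point model,
and $p(0,k\delta)=p(0,\delta)^k$ for $k\ge1$. Continuity gives
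$p(0,h)=e^{-\lambda|h|}$ for some $\lambda>0$.

The model therefore agrees with the Poisson model on designs with rational
sites. Since $p(0,h)\to1$ as $h\to0$, the partition probabilities of both
models are continuous in the sites. So they agree on all designs. \qed

\subsection{Proof of Corollary \ref{gib}}

We may assume $p(0,h)>0$ for some $h\ne0$, as otherwise all clusters are
singletons. Let $\rho$ be a partition of $A$ with a cluster $T$ of size
$t+1\ge2$. Let $\rho'$ be $\rho$ with $T$ broken into singletons, and let
$\tau$ be the partition of $A$ into $T$ and singletons.

Let $R$ be a union of $t$ widely separated translates of $\{0,h\}$, and let
$\gamma$ be its partition into these pairs. By mixing we can choose $R$ so
that $P_R(\gamma)>0$. Translate $R$ so that it is disjoint from $A$. On
$A\cup R$, \eqref{gibbs} gives
\[
P(\rho\cup0_R)\,P(0_A\cup\gamma)=P(\rho'\cup\gamma)\,P(\tau\cup0_R).
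\]
Indeed, the two sides contain the same clusters, and on each side the numbers
of clusters are $|\rho|+2t$ and $|A|+t$. Move $R$ to infinity and cancel
$P_R(0_R)P_R(\gamma)$. This gives
$P_A(\rho)P_A(0_A)=P_A(\rho')P_A(\tau)$, and induction on the number of
nonsingleton clusters yields \eqref{weights}. Finally, mixing applied to two
single sites gives $p(0,g)\to0$. \qed

\subsection{Proof of Theorem \ref{three}}

By Proposition \ref{sep}, any two defects of any design intersect.

\emph{Sets without defects.} Suppose $K\subset B$ contains no defect of size
three. By \eqref{triple}, $K$ splits into classes such that pair weights are
positive and constant within each class, and zero between classes. Let
$w^\circ$ be the corresponding right side of \eqref{classes}. It satisfies
$w^\circ(U+x)=w^\circ(U)\sum_{i\in U}w^\circ(ix)$. If $K$ contains no defect
at all, induction on $|S|$ gives $w_B(S)=w^\circ(S)$ for $S\subset K$. So it
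suffices to find a set of at most three sites that meets every defect.

\emph{Minimal defects.} Let $D$ be a defect that is minimal under inclusion,
with $|D|\ge4$. Then $w^\circ$ is defined on subsets of $D$, and it equals
$w_B$ on the proper ones. For every $y\in D$,
\[
\beta_B(y,D-y)=w_B(D)-w^\circ(D)\ne0 ,
\]
while $\beta_B(y,U)=0$ for $U\subsetneq D-y$. By \eqref{marg}, deleting $y$
changes the weight of $D-y$ and of none of its proper subsets. Hence $D-y$ is
a minimal defect of $B-y$.

If $B$ has no defect, take $F_B=\emptyset$. Otherwise let $D$ be a defect of
least size, and let $D'$ be any minimal defect. If $|D\setminus D'|\ge3$,
then also $|D'\setminus D|\ge3$. Deleting the sites of $D\cap D'$ one at a
time would then leave two disjoint defects, which is impossible. Every defect
contains a minimal one, so
\begin{equation}\label{core}
|D\setminus D'|\le2\quad\text{for every defect }D'\text{ of }B.
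\end{equation}
Any three sites of $D$ can therefore serve as $F_B$. \qed

\subsection{Proof of Corollary \ref{crp}}

(a) Pair positivity makes each $G_F$ connected, so Theorem \ref{three}
applies. Every design $A$ lies in a design $B$, with $|B|\ge16$, whose graph
of positive pair weights stays connected after any three sites are removed.
In the Euclidean case, take a sequence of distinct sites that includes $A$
and has steps of length at most $a/4$. For such a $B$, the set
$B\setminus F_B$ is a single class.

It follows that, in $A$, all pairs outside $F_A\cup F_B$ have the same
positive weight. Thus every design has a common pair weight outside at most
six sites. If $|A|\ge16$, this weight is unique, and it is the same for $A$
and $A+x$. To see the latter, choose two disjoint pairs in $A$ that avoid
both exceptional sets. By \eqref{zero} and \eqref{marg}, one of the pairs has
the same weight in both designs. Comparing any two designs through their
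union, we find a single value $1/M$ for all designs with at least $16$ sites.

Given the clusters that meet $F_B$, the rest of $B$ is partitioned by
$\CRP_M$. Restricting to $A$ gives the stated construction. If the three
exceptional clusters have $n_1,n_2,n_3\ge0$ sites in $A$ and $m$ sites
remain, the conditional expectation of $\sum_{x,y\in A}\mathbb I[x\sim y]$ is
at least
\[
n_1^2+n_2^2+n_3^2+\frac{m^2}{1+M}\ge\frac{|A|^2}{4+M},
\]
by the Cauchy--Schwarz inequality. This proves \eqref{floor}.

\medskip
(b) Let $g$ be a rotation through $2\pi/m$, $m\ge16$, about an affine
subspace of codimension two. Let $B$ be a $g$-invariant design that avoids
this subspace, so that every orbit has $m$ sites. Every pair can be rotated
off any six given sites. By invariance, all pair weights in $B$ equal $1/M$.

We claim that some orbit $O$ has at least $m-4$ sites in every defect. This
is trivial if there are no defects. Otherwise let $D$ be a smallest defect,
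and put $s_O=|D\cap O|$. Each $g^jD$ is a defect, so averaging \eqref{core}
over $j$ gives
\[
\sum_O s_O(m-s_O)/m\le2 .
\]
This rules out $3\le s_O\le m-3$. It also rules out $s_O\le2$ for all $O$,
since the sum would then be at least $3(m-2)/m$. So $s_O\ge m-2$ for some
$O$, and \eqref{core} gives the claim.

Let $E$ be the event that some cluster contains at least $m-4$ sites of $O$,
and put $q_B=P_B(E)$. Outside $E$ no cluster contains a defect, so
$P_B(\cdot\mid E^c)=\CRP_M(\cdot\mid E^c)$. As $m\to\infty$ we have
$\CRP_M(E)\to0$, because the largest weight of a Dirichlet process is less
than one almost surely. Hence, uniformly in $B$ and in distinct $x,y\in B$,
\begin{equation}\label{iso}
p(x,y)=q_B+\frac{1-q_B}{1+M}-P_B(E,\,x\not\sim y)+o(1).
\end{equation}
On $E$, at most four sites of $O$ lie outside the large cluster. By
invariance, $P_B(E,x\not\sim y)\le8/m$ for $x,y\in O$.

Given $r,r'>0$, let $B$ be the union of two regular $m$-gons of side $r$ on a
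common circle, placed so that two vertices are at distance $r'$. This is
possible for large $m$. Either orbit contains a pair at distance $r$. Letting
$m\to\infty$ in \eqref{iso} shows that $p$ at distance $r'$ is at most $p$ at
distance $r$. So $p$ is constant on distinct pairs.

Finally, let $A$ be any design, and let $B$ be the union of its rotations
about a subspace that avoids $A$. Since $p$ is constant, \eqref{iso} shows
that $q_B$ converges to the solution $q$ of $p=q+(1-q)/(1+M)$, and that
$P_B(E,x\not\sim y)\to0$ for all $x,y\in A$. Hence $P_A$ is the stated
mixture. We have $q<1$ because $P_A(0_A)>0$. \qed

\subsection{Proof of Theorem \ref{cont}}

Suppose such a model exists. We may take $\X$ to be a ball. Let $F$ be finite
and $x\notin F$. With positive probability the cluster of $x$ avoids $F$,
because singletons are allowed. Since $p(x,y)\to1$, the site $x$ is adjacent
in $G_F$ to all $y$ close to it. So the components of $G_F$ are open. As
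$d\ge2$, the set $\X\setminus F$ is connected, and hence so is $G_F$. By
Proposition \ref{sep}, no design has two disjoint defects.

We now construct such a design. Choose $c\ne c'$, and then $x$ near $c$ and
$y$ near $c'$, so that the partition $cx\,|\,c'y$ has positive probability.
Add sites $x'$ and $y'$, and let $x'\to x$ and $y'\to y$. The partition
$cxx'\,|\,c'yy'$ eventually has positive probability, so $w(cxx')>0$.
Moreover, by \eqref{weights},
\[
\frac{w(cx)}{w(xx')}
=\frac{Pr(cx\,|\,x'\,|\,c'\,|\,yy')}{Pr(c\,|\,xx'\,|\,c'\,|\,yy')}
\longrightarrow0 .
\]
Indeed, the numerator is at most $1-p(x,x')$, and the denominator tends to
$Pr(c\,|\,x\,|\,c'\,|\,y)>0$. By \eqref{triple}, $\{c,x,x'\}$ is eventually a
defect. The same holds for $\{c',y,y'\}$, which is a contradiction. \qed

\end{document}
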